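\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
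\renewcommand{\hat}{\widehat}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Model averaging: When is the oracle attainable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model averaging (MA) is usually justified by showing that estimated weights perform nearly as well as the best weights. Existing results cover special candidate model sets or the worst one. This paper determines how closely any estimator can approach the optimal MA risk of a \emph{given} candidate set in Gaussian regression with orthogonal regressors. We first prove that, for every candidate set, the minimax ratio to the optimal MA risk is governed by an index computed from pure noise. The two are bounded together, and are asymptotically equal when they diverge. The $2\log p$ law for all subsets is one instance. For candidate sets closed under intersection, we give a necessary and sufficient condition for asymptotic optimality, and a Stein-type MA procedure that is asymptotically optimal whenever any estimator is. For $M$ arbitrary candidates with optimal risk $R^*$, an excess risk of order $\sqrt{R^*\log M}+\log M$ is achievable, whereas that of Mallows MA can be of order $M$. Orthogonality cannot be dropped: in designs as close to orthogonal as one wishes, the ratio for all subsets can be of order at least $p/\log p$.
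\end{abstract}

\section{Introduction}

Model averaging (MA) replaces the choice of one regression model by a weighted combination of several. The idea has a long history in forecasting \citep{Bates1969} and machine learning \citep{Breiman1996}. Since \citet{Hansen2007} proposed to choose the weights by minimizing Mallows' $C_p$, the main frequentist argument for MA has been asymptotic optimality: weights estimated from the data do nearly as well as the infeasible best weights. We write $R^*$ for the risk of the best weights, in units of the error variance, and $M$ for the number of candidate models.

For nested candidates this argument is well supported. \citet{PengLiYang2025} proved that Mallows MA (MMA) is asymptotically optimal when $R^*$ exceeds a power of $\log n$. \citet{Peng2023} viewed MA as shrinkage, and used the penalized blockwise Stein rule of \citet{Cavalier2001} to let $R^*$ diverge much more slowly. Both results depend on an ordering of the regressors.

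Without an ordering, two kinds of results are available. The first restricts the number of candidates \citep[see, e.g.,][]{Wan2010,Zhang2021,Bellec2018}. The sharpest is due to \citet{Peng2026}: the excess risk of MMA is $O(M)$ for every mean vector, and is $O(\sqrt{n\log(1+M/\sqrt n)})$ for bounded signals and large $M$. These rates are minimax for the worst collection of affine estimators. The second kind concerns all subsets of $p$ orthogonal regressors. \citet{Peng2025} showed that $R^*$ must then be missed by a factor of $2\log p$ and that this order is achievable, as in model selection \citep{Donoho1994,Foster1994}. \citet{Cui2026} obtained a positive result when a fixed fraction of the coefficients lie at the noise level. For model selection and for classes of shrinkage rules, sufficient conditions based on model counts or entropy are classical \citep[see, e.g.,][]{Beran1998,Barron1999,Leung2006}.

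These results do not answer the question that a user of MA faces. The candidate set is given, and it typically has some structure, such as a hierarchy among the regressors. Can its optimal MA risk be attained by any method? If not, by what factor must it be missed?

This paper answers these questions for orthogonal regressors, and more generally for candidates that share an orthonormal basis. The contribution is threefold. First, we determine the minimax ratio to the optimal MA risk for every candidate set, including the leading constant when the ratio is large (Theorem~\ref{th:ratio}). The answer is an index that measures how much pure noise the candidates can mistake for signal. Second, for candidate sets closed under intersection, we characterize when the optimal MA risk is attainable with constant one (Theorem~\ref{th:one} and Corollary~\ref{co:iff}). A penalized Mallows procedure, which extends the Stein-type estimator of \citet{Peng2023}, succeeds in all those cases (Theorem~\ref{th:stein}). Third, we settle the role of the number of candidates. With orthogonal regressors, the condition $M=o(R^*)$ can be weakened to $\log M=o(R^*)$, but not for MMA (Theorem~\ref{th:count} and Remark~\ref{re:mma}). With slightly correlated regressors, the excess risk of every estimator can be of order $M$ (Theorem~\ref{th:corr}).

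Our lower bounds use priors under which the signal is itself selected from a noise vector. The technique of planting a random set and studying a second draw from the posterior comes from the proof of the spread lemma by \citet{Mossel2022}. \citet{Zadik2026} has related Gaussian suprema to integrated Bayes risks, and the proof of Theorem~\ref{th:one} is in the same spirit.

Section~\ref{sec:setup} formulates the problem. Section~\ref{sec:noise} presents the two characterizations. Section~\ref{sec:stein} develops the procedure and gives examples. Section~\ref{sec:corr} treats correlated regressors, and Section~\ref{sec:disc} lists open questions. All proofs are in the Appendix.

\section{Problem setup}\label{sec:setup}

Consider the linear regression model
\begin{equation}\label{eq:model}
\by=\bmu+\beps=\bX\bbeta+\beps,\qquad \beps\sim N(\mathbf 0,\sigma^2\bI_n),
\end{equation}
where the fixed $n\times p$ matrix $\bX$ has full column rank. We take $\sigma^2=1$, and treat it as known except in Corollary~\ref{co:var}. A candidate model is a subset $S$ of $[p]\triangleq\{1,\ldots,p\}$, and $\bP_S$ is the projection onto the corresponding columns. The candidate set $\cM$ has $M$ elements and always contains the null model $\emptyset$. Adding the null model can only lower the optimal risk, so our upper bounds also serve sets that lack it.

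An estimator has risk $R(\hat\bmu,\bmu)\triangleq\E\|\hat\bmu-\bmu\|^2$. With $\bw$ ranging over the unit simplex, the optimal MA risk is
\[
R^*(\bmu)\triangleq\min_{\bw}R\Bigl(\sum_{S\in\cM}w_S\bP_S\by,\ \bmu\Bigr).
\]
Since $R^*(\mathbf 0)=0$, a comparison with $R^*$ needs an additive allowance $r>0$. Define the minimax risk ratio and the minimax relative excess risk by
\begin{equation}\label{eq:minimax}
\rho(\cM,r)\triangleq\inf_{\hat\bmu}\sup_{\bmu}\frac{R(\hat\bmu,\bmu)}{R^*(\bmu)+r},\qquad
\eta(\cM,r)\triangleq\inf_{\hat\bmu}\sup_{\bmu}\frac{R(\hat\bmu,\bmu)-R^*(\bmu)}{R^*(\bmu)+r}.
\end{equation}
The infima are over all estimators, and the suprema over the column space of $\bX$. In asymptotic statements, $p$, $\bX$, $\cM$ and $r$ may depend on $n$.

\begin{definition}\label{def:att}
The optimal MA risk is \emph{attainable at level $r$} if $\eta(\cM,r)\to0$. It is \emph{attainable in rate} if $\rho(\cM,r)=O(1)$.
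\end{definition}

Attainability means that one estimator satisfies $R(\hat\bmu,\bmu)\le[1+o(1)]R^*(\bmu)+o(r)$ uniformly in $\bmu$. That estimator is asymptotically optimal in the usual sense whenever $R^*(\bmu)\gtrsim r$. Some uniformity is needed for the question to have content, because at a single $\bmu$ the oracle is itself an estimator.

Sections~\ref{sec:noise} and \ref{sec:stein} are written under the following assumption.

\begin{assumption}\label{as:orth}
The column space of $\bX$ has an orthonormal basis $\mathbf u_1,\ldots,\mathbf u_p$ such that $\bP_S=\sum_{j\in S}\mathbf u_j\mathbf u_j^\top$ for every $S\in\cM$.
\end{assumption}

This holds for any candidate set when the regressors are orthogonal, and for nested candidates in any design. By sufficiency we pass to coordinates in this basis, so that $\by=\bmu+\beps$ in $\mathbb R^p$. Products of vectors are taken coordinatewise, and $\mathbf v_S$ is the vector $\mathbf v$ with its entries outside $S$ set to zero. The MA estimators are then the shrinkage rules $\bgamma\by$ with $\bgamma$ in $\Gamma(\cM)\triangleq\mathrm{conv}\{\one_S:S\in\cM\}$, and
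\begin{equation}\label{eq:risk}
R^*(\bmu)=\min_{\bgamma\in\Gamma(\cM)}R(\bgamma,\bmu),\qquad
R(\bgamma,\bmu)\triangleq\sum_{j=1}^p\bigl[(1-\gamma_j)^2\mu_j^2+\gamma_j^2\bigr]\ \ge\ \sum_{j=1}^p\frac{\mu_j^2}{1+\mu_j^2}.
\end{equation}
Throughout, $\bxi\sim N(\mathbf 0,\bI_p)$ denotes pure noise, and $c,C$ denote positive universal constants.

\section{Connecting MA to pure noise}\label{sec:noise}

\subsection{The minimax risk ratio}

Suppose that we look at $\bxi$, keep some of its coordinates, and present the result as a mean vector. We ask how large its energy can be relative to its optimal MA risk. For $x\ge0$, let
\begin{equation}\label{eq:Psi}
\Psi(x)\triangleq\E\max_{S\subseteq[p]}\bigl\{\|\bxi_S\|^2-xR^*(\bxi_S)\bigr\}
=\E\max_{\bgamma\in\Gamma(\cM)}\sum_{j=1}^p\Bigl[\{1-x(1-\gamma_j)^2\}_+\,\xi_j^2-x\gamma_j^2\Bigr].
\end{equation}
The second form follows from (\ref{eq:risk}) by maximizing over $S$ first. The function $\Psi$ is continuous, nonnegative and non-increasing. Define $\Lambda=\Lambda(\cM,r)$ as the unique root of
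\[
\Psi(\Lambda)=\Lambda r .
\]
Equivalently, $\Lambda$ is the largest value of $\E\|\bxi_S\|^2/\{\E R^*(\bxi_S)+r\}$ over all rules $S=S(\bxi)$.

\begin{theorem}\label{th:ratio}
Suppose Assumption~\ref{as:orth} holds. For every candidate set $\cM$ and every $r>0$,
\[
\Lambda-9\Lambda^{2/3}\ \le\ \rho(\cM,r)\ \le\ \Lambda+3\Lambda^{1/2}+6 .
\]
\end{theorem}

The optimal MA risk is therefore attainable in rate if and only if $\Lambda=O(1)$, and $\rho/\Lambda\to1$ whenever $\Lambda\to\infty$. The theorem replaces an optimization over all estimators and all mean vectors by one Gaussian expectation, which depends on the candidate set alone.

\begin{remark}\label{re:ms}
The proof does not use convexity. It applies to any compact set of rules $\Gamma\subseteq[0,1]^p$ that contains $\mathbf 0$. With $\Gamma=\{\one_S:S\in\cM\}$, it gives the minimax risk inflation of model selection for an arbitrary candidate set, and $\Psi(x)=\E\max_{S\in\cM}\{\|\bxi_S\|^2-x|S|\}$ for $x\ge1$.
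\end{remark}

\subsection{Asymptotic optimality}

Theorem~\ref{th:ratio} cannot distinguish a ratio of one from a bounded ratio. For this we need a finer index. Let
\begin{equation}\label{eq:Delta}
\Delta_{\cM}(x)\triangleq\E\max_{S\in\cM}\bigl\{\|\bxi_S\|^2-(1+x)|S|\bigr\},\qquad x\ge0,
\end{equation}
and define $\varphi(\cM,r)$ as the unique root of $\Delta_{\cM}(\varphi)=\varphi r$. The quantity $\Delta_{\cM}(x)$ is the expected margin by which the best candidate beats the null model on pure noise, when each regressor is charged $1+x$. Thus $1+\varphi$ plays the role of the minimal penalty of \citet{Birge2007}.

Let $\cM_\cap\triangleq\{S\cap S':S,S'\in\cM\}$. We say that $\cM$ is closed under intersection if $\cM_\cap=\cM$, that is, if the regressors common to two candidates again form a candidate.

\begin{theorem}\label{th:one}
Suppose Assumption~\ref{as:orth} holds, and write $\varphi=\varphi(\cM,r)$ and $\bar\varphi=\varphi(\cM_\cap,r)$. Then
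\[
\frac{\varphi^3}{1000(1+\varphi)^2}\ \le\ \eta(\cM,r)\ \le\ C\bigl(\bar\varphi^{1/5}+\bar\varphi\bigr)
\qquad\text{and}\qquad \varphi\le\Lambda\le\bar\varphi+2 .
\]
\end{theorem}

Since $\varphi\le\max\{x,\Delta_\cM(x)/r\}$ for every $x>0$, Theorems~\ref{th:ratio} and \ref{th:one} give the following classification.

\begin{corollary}\label{co:iff}
Suppose Assumption~\ref{as:orth} holds and $\cM$ is closed under intersection.
\begin{enumerate}
\item[(i)] The optimal MA risk is attainable at level $r$ if and only if $\varphi\to0$, or equivalently
\begin{equation}\label{eq:iff}
\E\max_{S\in\cM}\bigl\{\|\bP_S\beps\|^2-(1+x)|S|\bigr\}=o(r)\qquad\text{for every }x>0 .
\end{equation}
\item[(ii)] It is attainable in rate if and only if $\varphi=O(1)$.
\item[(iii)] If $\varphi\to\infty$, then $\rho(\cM,r)\sim\varphi$.
\end{enumerate}
\end{corollary}

Condition (\ref{eq:iff}) involves only the single models and only the null signal. Nevertheless it decides whether all convex combinations can be matched at all signals. Its necessity holds for every candidate set and against all estimators, including those that are not averages.

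\section{A Stein-type MA procedure}\label{sec:stein}

\subsection{Penalized Mallows criterion}

Fix an integer $k\ge4$ and a penalty factor $\tau>0$. Let $\cM_k$ consist of all unions of $k$ members of $\cM_\cap$, with repetitions allowed. We average over $\cM_k$ with weights in the unit simplex:
\begin{equation}\label{eq:est}
\hat\bmu=\hat\bgamma\by,\qquad
\hat\bgamma\triangleq\argmin_{\bgamma\in\Gamma(\cM_k)}\Bigl\{\|\by-\bgamma\by\|^2+2(1+\tau)\sum_{j=1}^p\gamma_j\Bigr\}.
\end{equation}
This is a convex quadratic program. If $\cM$ is closed under unions and intersections, then $\cM_k=\cM$ and (\ref{eq:est}) is MMA with a larger penalty. If $\cM$ consists of all unions of given disjoint blocks $B$, the solution on a block is $\{1-(1+\tau)|B|/\|\by_B\|^2\}_+$. This is the penalized blockwise Stein rule of \citet{Cavalier2001} and \citet{Peng2023} with a common penalty factor.

\begin{theorem}\label{th:stein}
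Suppose Assumption~\ref{as:orth} holds. For every $\bmu$, the estimator (\ref{eq:est}) satisfies
\[
R(\hat\bmu,\bmu)\le\Bigl(1+\frac{23}{k}+4k\tau\Bigr)R^*(\bmu)+4k^3\Delta_{\cM_\cap}(\tau/k^3),
\]
where $R^*$ is the optimal MA risk of the original set $\cM$.
\end{theorem}

With $\tau=k^3\bar\varphi$ and $k=4\vee\lceil\bar\varphi^{-1/5}\rceil$, this is the upper bound on $\eta$ in Theorem~\ref{th:one}. These choices depend only on $\cM$ and $r$. For sets closed under intersection, the procedure therefore attains the optimal MA risk whenever any estimator does. Otherwise its risk ratio is $O(1+\rho)$.

Attainability also survives estimation of the variance, a problem left open by \citet{Peng2023}.

\begin{corollary}\label{co:var}
Suppose Assumption~\ref{as:orth} holds, $r\ge1$, $\bar\varphi\to0$ and $(n-p)/\log(2p)\to\infty$. Multiply the penalty in (\ref{eq:est}) by the residual variance $\hat\sigma^2$ of the full model. For suitable $k\to\infty$ and $\tau\to0$, the resulting estimator satisfies $R(\hat\bmu,\bmu)\le[1+o(1)]R^*(\bmu)+o(r)$ uniformly in $\bmu$.
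\end{corollary}

\subsection{Candidate model sets}

Let $N_s$ be the number of candidates of size $s$. For $0<\theta<1/2$, put
\begin{equation}\label{eq:mgf}
\ell(\theta)\triangleq\log\E e^{\theta(\xi_1^2-1)}=-\theta-\tfrac12\log(1-2\theta)\le\frac{\theta^2}{1-2\theta}.
\end{equation}
Jensen's inequality gives $\Delta_\cM(x)\le\theta^{-1}\log\sum_sN_s\exp[-s\{\theta x-\ell(\theta)\}]$. This has two consequences.
\begin{enumerate}
\item[(a)] If $N_s\le e^{o(s)}$ uniformly in $n$, then a small $\theta$ shows that $\Delta_\cM(x)=O(1)$ for each $x>0$.
\item[(b)] If $N_s\le D^s$ and $r\ge1$, then $\varphi\le\{\log(2D)+\ell(\theta)\}/\theta$. With $2\theta=1-1/\log D$, this is $[2+o(1)]\log D$ as $D\to\infty$.
\end{enumerate}
All the sets below are closed under unions and intersections.

\begin{example}[Hierarchical series models]
Index an orthogonal tensor-product basis by $\mathbb N^d$, with $d$ fixed. Let $\cM$ contain every model that includes, with each term, all terms of coordinatewise lower order. Then $\log N_s\le C_ds^{1-1/d}$ \citep{Bhatia1997}. By (a), the optimal MA risk is attainable at every level $r\to\infty$. The case $d=1$ is the nested setting. For $d\ge2$, the number of candidates grows faster than any power of their size, and no total ordering is available.
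\end{example}

\begin{example}[Wavelet trees]
Let $\cM$ contain the rooted subtrees of a complete binary tree with $p\ge r\ge1$ nodes. Since $N_s\le4^s$, we have $\varphi=O(1)$ by (b). Now take a complete top portion of the tree with between $r$ and $3r$ nodes, and delete the leaves with $\xi_j^2\le1$. This rule gives $\Delta_\cM(x)\ge(r/2)\E(\xi_1^2-1)_+-3rx$, so $\varphi\ge c$. The optimal MA risk is attainable in rate, but not with constant one.
\end{example}

\begin{example}[All subsets]\label{ex:all}
Here $\Delta_\cM(x)=p\,\E(\xi_1^2-1-x)_+$. The optimal MA risk is attainable at level $r$ if and only if $p=o(r)$. When $p/r\to\infty$, we have $\rho\sim2\log(p/r)$. For $r=1$ this is the constant in \citet{Peng2025}.
\end{example}

\begin{example}[Interactions with heredity]
Consider the main effects and two-way interactions of $d$ factors in a two-level factorial design. Allow an interaction only together with both of its main effects. There are at most $d^u(ud)^{v}/v!\le e^ud^{u+v}$ models with $u$ main effects and $v$ interactions, so $N_s\le(2ed)^s$. By (b), and by Example~\ref{ex:all} applied to the main effects, $\rho(\cM,1)\sim2\log d$. Without heredity the ratio is asymptotic to $4\log d$, so heredity halves it.
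\end{example}

For an unstructured candidate set, only the number of candidates is available.

\begin{theorem}\label{th:count}
Suppose Assumption~\ref{as:orth} holds. There is an explicit estimator without tuning parameters such that, for every $\bmu$,
\[
R(\hat\bmu,\bmu)\le R^*(\bmu)+13\sqrt{R^*(\bmu)\log(2M)}+24\log(2M).
\]
\end{theorem}

The optimal MA risk is thus attainable whenever $\log M=o(r)$. Example~\ref{ex:all} with $p=r$ shows that no weaker condition on $M$ suffices.

\subsection{Several remarks}

\begin{remark}[Comparison with convex aggregation]
The classical remainder for large $M$ is of order $\sqrt{n\log M}$ and requires bounded signals \citep{Tsybakov2003,Bellec2018,Peng2026}. Theorem~\ref{th:count} replaces $n$ by the optimal risk and needs no bound on $\bmu$. Like those results, it rests on Maurey's sampling argument \citep[see][]{Nemirovski2000}. The plain mean of sampled models has a variance that $R^*$ does not control, so we use a trimmed mean. \citet{Cui2026} have a related approximation of the all-subset oracle by few models.
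\end{remark}

\begin{remark}[Comparison with MMA]\label{re:mma}
Take the null model and $K$ disjoint blocks of size $L$. Let the only nonzero coordinate of $\bmu$ equal $\sqrt r$ and lie outside all blocks, so that $R^*=r$. If the weights are not required to sum to at most one, MMA gives a block $B$ the weight $(1-L/\|\by_B\|^2)_+$. As $L\to\infty$ these weights tend to zero in probability, so that constraint is inactive. The loss on $B$ converges in law to $2(\xi_1)_+^2$, which has mean one. By Fatou's lemma, the risk of MMA is at least $r+K-o(1)$. Hence MMA can need $M=o(r)$ even with orthogonal regressors.
\end{remark}

\section{Correlated regressors}\label{sec:corr}

In model selection, correlation among the regressors does not change the order $\log p$ of the all-subset risk ratio \citep{Foster1994}. For MA it does, however weak the correlation is.

\begin{theorem}\label{th:corr}
Fix $0<\delta\le1/2$. For all sufficiently large $p$ and all $n\ge p$, there are a design with $\|n(\bX^\top\bX)^{-1}-\bI\|_{\mathrm{op}}\le\delta$, a candidate set with $M\le p+2$, and a finite set $\Theta$ of mean vectors such that
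\[
\max_{\bmu\in\Theta}R^*(\bmu)\le C\delta^{-2}\log p
\qquad\text{and}\qquad
\inf_{\hat\bmu}\max_{\bmu\in\Theta}R(\hat\bmu,\bmu)\ge cp .
\]
In particular, the set of all subsets has $\rho(\cM,1)\ge c\,\delta^2p/\log p$.
\end{theorem}

Least squares in the full model has ratio at most $p$, so in this design no estimator improves on it by more than a logarithmic factor. The oracle puts tiny weights on models that omit regressors with very large coefficients. Their biases then cancel the bias of a small model in almost $p$ directions, at no cost in variance. The construction needs these large coefficients, and so is consistent with the known bounds for bounded signals.

\section{Discussion}\label{sec:disc}

When the candidates share an orthonormal basis, the difficulty of MA can be read from their behavior on pure noise. This gives the minimax risk ratio of every candidate set, and an exact criterion for asymptotic optimality when the set is closed under intersection. Outside this setting the optimal MA risk can be an unrealistic target, even in a nearly orthogonal design.

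Several questions remain. For sets not closed under intersection, Theorem~\ref{th:one} gives a necessary condition and a sufficient condition for constant one, and we have not closed the gap between them. The exponents $3$ and $1/5$ in that theorem do not match, so the exact speed at which $\eta$ tends to zero is not determined. The leading constant in Theorem~\ref{th:ratio} is reached through a minimax argument, and we do not have an explicit estimator that achieves it in general. It would also be useful to treat non-Gaussian errors, and to find the corresponding index for correlated designs with bounded signals.

\appendix
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proof of Theorem~\ref{th:ratio}}

Given a prior, a \emph{replica} is a second draw of the unobserved variables from their posterior, conditionally independent of the first given $\by$. We mark it by a prime and put $\beps'=\by-\bmu'$. The two draws are exchangeable given $\by$. Hence $\beps'$ is standard normal and independent of the primed prior variables. The Bayes risk is $v=\frac12\E\|\bmu'-\bmu\|^2$.

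\medskip\noindent\emph{Upper bound.}
Take a finitely supported prior, and let $\bgamma=\bgamma(\bmu)$ attain $R^*(\bmu)$. Put
\[
V=\E\|\bgamma\|^2,\qquad b=\E\|(\one-\bgamma)\bmu\|^2,\qquad s=V+b+r=\E R^*(\bmu)+r .
\]
Let $S=\{j:|\mu_j|>1\}$, $m=\E|S|$ and $B=\E\|\bmu_{S^c}\|^2$. By (\ref{eq:risk}), $m+B\le2s$.

Write $\mathbf d=\bmu'-\bmu=\beps-\beps'$. The second expression gives $\E\|\mathbf d_{S\cap S'}\|^2\le4m$. The first gives $\E\|\mathbf d_{(S\cup S')^c}\|^2\le4B$. With $A=S'\setminus S$, exchangeability yields
\[
v\le2m+2B+\E\|\mathbf d_A\|^2 .
\]
Let $h_j=\{1-\Lambda(1-\gamma_j')^2\}_+$ and $N=\E\sum_jh_j\varepsilon_j^2$. The second form of (\ref{eq:Psi}) gives $N\le\Lambda V+\Psi(\Lambda)=\Lambda(V+r)$. We apply Minkowski's inequality to the two expressions for $\mathbf d$, using $h_j\le1$ and $1-h_j\le\min\{1,\Lambda(1-\gamma_j')^2\}$:
\[
\E\sum_{j\in A}h_jd_j^2\le(\sqrt N+\sqrt m)^2,\qquad
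\E\sum_{j\in A}(1-h_j)d_j^2\le(\sqrt{\Lambda b}+\sqrt B)^2 .
\]
Since $N+\Lambda b\le\Lambda s$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bayes}
v\le\Lambda s+2\sqrt{\Lambda s(m+B)}+3(m+B)\le(\Lambda+3\sqrt\Lambda+6)\,s .
\end{equation}

It remains to pass from priors to a single estimator. Fix $\lambda>\Lambda+3\sqrt\Lambda+6$. Let $\mathcal E_{\bmu}$ be the set of estimators in $L^2(\mathbb P_{\mathbf 0})$ with $R(\hat\bmu,\bmu)\le\lambda\{R^*(\bmu)+r\}$. These sets are convex, and closed by Fatou's lemma. The set $\mathcal E_{\mathbf 0}$ is bounded, hence weakly compact. Suppose that finitely many of the sets had empty intersection. A separating hyperplane for the risk vectors would then give a finitely supported prior with $v\ge\lambda s$, contradicting (\ref{eq:bayes}). By compactness, all the sets have a common element, so $\rho\le\lambda$.

\medskip\noindent\emph{Lower bound.}
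The bound is trivial unless $\Lambda>729$. Let $S=S(\bxi)$ be a smallest maximizer of $\|\bxi_S\|^2-\Lambda R^*(\bxi_S)$, and let $\bgamma$ attain $R^*(\bxi_S)$. Every $j\in S$ has $\Lambda(1-\gamma_j)^2<1$, since otherwise it could be deleted. Hence $\gamma_j\ge1/2$ on $S$, and $|S|\le4R^*(\bxi_S)$. With $s=\E R^*(\bxi_S)+r$, we have
\[
\E\|\bxi_S\|^2=\Lambda s,\qquad m\triangleq\E|S|\le4s .
\]
Put $\delta=2\Lambda^{-1/3}<1/2$ and $t=1-2\delta$. Use the prior $\bmu=\sqrt t\,\bxi_S$, with $\bxi$ independent of $\beps$. Since $R^*(\bmu)\le R^*(\bxi_S)$, we have $v\le\rho s$.

We show that the replica misses most of the signal. The posterior of $\bxi'$ has density $e^{\langle\bmu',\by\rangle-\|\bmu'\|^2/2}/\mathcal Z(\by)$ with respect to the standard normal law $\mathbb P$. Here $\mathcal Z$ is the density of $\by$ with respect to $\mathbb P$, so $\E\log\mathcal Z(\by)\ge0$. Define
\[
F=\sum_{j\in S\cap S'}\Bigl\{\frac\delta2y_j^2-\frac{1-\delta}{2\delta}(y_j-\mu_j')^2\Bigr\}.
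\]
Jensen's inequality for the posterior gives
\[
\E F\le\E\log\int e^{F+\langle\bmu',\by\rangle-\|\bmu'\|^2/2}\,\mathbb P(d\bxi').
\]
Given $(\bxi,\by_S)$, the remaining coordinates of $\by$ are standard normal and do not enter $F$. We apply Jensen's inequality to them and obtain
\[
\E F\le\E\log\int\prod_{j\in S\cap S'}f_j(\xi_j')\,\mathbb P(d\bxi'),\qquad
f_j(z)=\exp\Bigl\{\frac{1+\delta}2y_j^2-\frac{(y_j-\sqrt t\,z)^2}{2\delta}\Bigr\}.
\]
The product is at most $\prod_{j\in S}\{1+f_j(\xi_j')\}$, whose factors are independent under $\mathbb P$. Moreover,
\[
\int f_j(\xi_j')\,\mathbb P(d\bxi')=\sqrt{\frac{\delta}{1-\delta}}\,
\exp\Bigl\{\frac{y_j^2}2\Bigl(1+\delta-\frac1{1-\delta}\Bigr)\Bigr\}\le1 .
\]
Hence $\E F\le m\log2$. Since $\E\|\beps'_{S'}\|^2=m$, it follows that $\E\|\by_{S\cap S'}\|^2\le2m/\delta^2$. Therefore $\E\|\bmu_{S\cap S'}\|^2\le4m/\delta^2+2m\le5m/\delta^2$. By exchangeability,
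\[
v\ge\E\|\bmu_{S\setminus S'}\|^2\ge t\Lambda s-20s/\delta^2=(\Lambda-9\Lambda^{2/3})s .
\]
This completes the proof.

\section{Proof of Theorem~\ref{th:one}}

If $\cM=\{\emptyset\}$, then $\eta=\varphi=\bar\varphi=0$ and $\Lambda\le1$. We exclude this case, so that $\varphi>0$. The upper bound on $\eta$ follows from Theorem~\ref{th:stein}, because $\tau=k^3\bar\varphi$ gives $\eta\le23/k+4k^4\bar\varphi$.

Let $S=S(\bxi)\in\cM$ attain the maximum in $\Delta_\cM(\varphi)$. Put $m=\E|S|$, $s=m+r$, $Q=\E\|\bxi_S\|^2$ and $Z_j=\xi_j^2-1$. Then
\begin{equation}\label{eq:sel}
\E\sum_{j\in S}Z_j=Q-m=\varphi s,\qquad m\le Q\le(1+\varphi)s .
\end{equation}

\medskip\noindent\emph{Comparison of the indices.}
Since $R^*(\bxi_S)\le|S|$, we have $\Lambda\ge Q/s\ge\varphi$. Next let $x=\bar\varphi+2$ and $x^*=x/(x-1)$. The Cauchy--Schwarz inequality gives $1\le x(1-\gamma_j)^2+x^*\gamma_j^2$. The vector $\bgamma^2$ lies in $\Gamma(\cM_\cap)$, being the mean indicator of the intersection of two independent random candidates. Thus
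\[
\Psi(x)\le x^*\,\E\max_{\bgamma\in\Gamma(\cM)}\sum_j\gamma_j^2(Z_j-\bar\varphi)\le x^*\bar\varphi r\le xr ,
\]
and $\Lambda\le\bar\varphi+2$.

\medskip\noindent\emph{Lower bound on $\eta$.}
Note that $\eta\ge0$, because $R^*(\mathbf 0)=0$. Put $a=\varphi/\{10(1+\varphi)\}<1/10$ and $T=a^{-2}$. Let $\mathbf g$ be standard normal and independent of $(\bxi,\beps)$. For $0<t\le T$, consider
\[
\bmu_t=\sqrt t\,(\mathbf g_S+a\bxi_S),\qquad \by_t=\bmu_t+\beps .
\]

\emph{Step 1: the data carry little information about $\bxi$.}
Given $\bxi$ the prior is Gaussian, with posterior mean
\[
\bnu_t=\frac{t}{1+t}(\by_t)_S+\frac{a\sqrt t}{1+t}\bxi_S .
\]
The Bayes risk is therefore $tm/(1+t)+D(t)$, where $D(t)=\E\|\bnu_t-\E(\bnu_t\mid\by_t)\|^2$. The rule $\bgamma=\frac t{1+t}\one_S$ belongs to $\Gamma(\cM)$, and
\[
\E R(\bgamma,\bmu_t)=\frac{tm}{1+t}+\frac{a^2tQ}{(1+t)^2}.
\]
Also $R^*(\bmu_t)\le|S|$. By the definition of $\eta$, the Bayes risk is at most $\E R(\bgamma,\bmu_t)+\eta s$. Hence
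\begin{equation}\label{eq:D}
D(t)\le\frac{a^2tQ}{(1+t)^2}+\eta s,\qquad\text{and trivially}\qquad D(t)\le\E\|\bmu_t\|^2\le2tQ .
\end{equation}
We use the identity of \citet{Guo2005}: for a square-integrable $\boldsymbol\theta$, the mutual information between $\boldsymbol\theta$ and $\sqrt t\,\boldsymbol\theta+\beps$ has derivative in $t$ equal to half the Bayes risk for estimating $\boldsymbol\theta$. Apply it to $\boldsymbol\theta=\mathbf g_S+a\bxi_S$ with and without conditioning on $\bxi$, and subtract. With the second bound of (\ref{eq:D}) for $t\le a^2$ and the first for $t>a^2$,
\begin{equation}\label{eq:I}
I\triangleq I(\bxi;\by_T)=\frac12\int_0^T\frac{D(t)}t\,dt\le\frac32a^2Q+\frac{2\eta s}a .
\end{equation}

\emph{Step 2: the data nearly determine $S$.}
Write $\by=\by_T$ and $q_j=\Pr(j\in S\mid\by)$. Since $\by_S=(1+a^2)\bnu_T-a^2\bxi_S$, (\ref{eq:D}) gives
\[
\E\sum_{j\in S}(1-q_j)y_j^2=\E\|\by_S-\E(\by_S\mid\by)\|^2\le2(1+a^2)^2D(T)+2a^4Q\le4a^4Q+3\eta s .
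\]
Given $\bxi$, for $j\in S$, the variable $y_j$ is normal with mean $\xi_j$. Whatever its variance, bounding its density gives
\[
\Pr(|y_j|<a|\xi_j|\mid\bxi)\le\frac{2a}{1-a}\sup_{z>0}\frac{ze^{-z^2/2}}{\sqrt{2\pi}}\le a .
\]
Splitting according to this event, we obtain
\begin{equation}\label{eq:U}
\E\sum_{j\in S}(1-q_j)\xi_j^2\le4a^2Q+\frac{3\eta s}{a^2}+aQ .
\end{equation}

\emph{Step 3: such a rule $S$ cannot overfit $\bxi$.}
We have $-Z_j\le1$ and $\E\sum_{j\notin S}q_j=\E\sum_{j\in S}(1-q_j)$. Therefore
\[
\E\sum_{j\in S}Z_j\le\E\sum_jq_jZ_j+\E\sum_{j\in S}(1-q_j)\xi_j^2 .
\]
Apply the Donsker--Varadhan inequality to the law of $\bxi$ given $\by$, and use (\ref{eq:mgf}):
\[
a\,\E\sum_jq_jZ_j\le I+\E\sum_j\ell(aq_j)\le I+2a^2m .
\]
Combining these bounds with (\ref{eq:sel}), (\ref{eq:I}) and (\ref{eq:U}) yields
\[
\varphi s\le5aQ+\frac{5\eta s}{a^2}\le\frac{\varphi s}2+\frac{5\eta s}{a^2}.
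\]
Thus $\eta\ge a^2\varphi/10$, as claimed.

\section{Proof of Theorem~\ref{th:stein}}

Put $V_j=y_j\varepsilon_j-1$ and $Z_j=\xi_j^2-1$. We need three lemmas. The second uses the crossing criterion of \citet{Karlin1963}. The third is a one-sided form of the contraction principle \citep{Ledoux1991}.

\begin{lemma}\label{le:stein}
For any real $\tau$ and every $j$, $\E\hat\gamma_jV_j\le2\E(1-\hat\gamma_j)$.
\end{lemma}

\begin{proof}
Fix the other coordinates of $\by$, which are nonzero almost surely, and let $u=y_j^2>0$. Minimizing over the other weights shows that $\alpha(u)=1-\hat\gamma_j$ minimizes $u\alpha^2+h(\alpha)$ on a subinterval of $[0,1]$, for a convex $h$ that does not depend on $u$. Thus $-2u\alpha(u)\in\partial h(\alpha(u))$. Since $\partial h$ is monotone, $\alpha(u)$ is non-increasing and $u\alpha(u)$ is non-decreasing. So $\alpha$ is locally Lipschitz, and $0\le-u\alpha'(u)\le\alpha(u)$ almost everywhere. Consequently $\hat\gamma_jy_j$ is Lipschitz in $y_j$, and $0\le y_j\,\partial\hat\gamma_j/\partial y_j\le2(1-\hat\gamma_j)$. Stein's identity gives $\E\hat\gamma_jV_j=\E(y_j\,\partial\hat\gamma_j/\partial y_j)$.
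\end{proof}

\begin{lemma}\label{le:cx}
If $\kappa\ge1+\mu_j^2/4$, then $\E f(V_j)\le\E f(\kappa Z_j)$ for every convex $f$.
\end{lemma}

\begin{proof}
With $a=\mu_j/2$, we have $V_j=(\varepsilon_j+a)^2-(1+a^2)$. Suppose $a\ne0$. Let $g_1$ and $g_2$ be the densities of $(\varepsilon_j+a)^2$ and $(1+a^2)\xi_j^2$, which have equal means. The function $\log\{g_1(u)/g_2(u)\}$ is $\log\cosh(a\sqrt u)$ plus an affine function. It is concave and tends to $-\infty$, so $\{g_1>g_2\}$ is a bounded interval. Given a convex $f$, let $l$ be the affine function that agrees with $f$ at the endpoints of this interval. Then $(f-l)(g_1-g_2)\le0$, and so $\int f\,(g_1-g_2)\le0$. This proves the case $\kappa=1+a^2$, which is trivial when $a=0$. Finally, $\E f(\kappa Z_j)$ is non-decreasing in $\kappa\ge0$, because $\E Z_j=0$.
\end{proof}

\begin{lemma}\label{le:union}
For $x\ge0$, $\Delta_{\cM_k}(x)\le k\Delta_{\cM_\cap}(x/k)$.
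\end{lemma}

\begin{proof}
For a $k$-tuple $\omega$ of members of $\cM_\cap$, let $n_j(\omega)$ count those that contain $j$, and put $f_j=\min(n_j,1)$. The union has at least $\sum_jn_j/k$ elements, so
\[
\Delta_{\cM_k}(x)\le\E\max_\omega\sum_j\{Z_jf_j(\omega)-xn_j(\omega)/k\}.
\]
Replacing every $f_j$ by $n_j$ turns the right side into $k\Delta_{\cM_\cap}(x/k)$. We show that replacing one $f_j$ at a time cannot decrease it.

Condition on the other variables and collect their contribution, with the penalty, in $A(\omega)$. Let $\omega_0$ maximize $A$. Let $\omega_z$ maximize $A+zf_j$, with $\omega_z=\omega_0$ whenever this is possible. If $\omega_z\neq\omega_0$, then $z\{f_j(\omega_z)-f_j(\omega_0)\}>0$. Both $f_j$ and $g_j=n_j-f_j$ are non-decreasing functions of $n_j$, so in all cases $zg_j(\omega_z)\ge zg_j(\omega_0)$. Therefore
\[
\max(A+zn_j)\ge\max(A+zf_j)+zg_j(\omega_0).
\]
Put $z=Z_j$ and take expectations.
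\end{proof}

We now prove the theorem. Let $\bgamma$ attain $R^*=R^*(\bmu)$. Draw $S_0,\ldots,S_k$ independently according to the optimal weights. The model $\bigcup_{i=1}^k(S_0\cap S_i)$ belongs to $\cM_k$. Its mean indicator $\bpsi\in\Gamma(\cM_k)$ has entries $\psi_j=\gamma_j\{1-(1-\gamma_j)^k\}$. Since $k\gamma_j(1-\gamma_j)^{k-1}\le1$, we have
\[
\psi_j\le\min(\gamma_j,k\gamma_j^2),\qquad 1-\psi_j\le(1+1/k)(1-\gamma_j).
\]
Hence $R(\bpsi,\bmu)\le(1+1/k)^2R^*$ and $\sum_j\psi_j\le kR^*$.

Write $\hat R=R(\hat\bmu,\bmu)=\E\|\by-\hat\bmu\|^2-p+2\E\langle\hat\bmu,\beps\rangle$. Comparing the criterion (\ref{eq:est}) at $\hat\bgamma$ and at $\bpsi$ gives
\begin{equation}\label{eq:basic}
\hat R\le R(\bpsi,\bmu)+2\tau\sum_j\psi_j+2\E\sum_j\hat\gamma_j(V_j-\tau).
\end{equation}
Let $J=\{j:|\mu_j|>k\}$. By (\ref{eq:risk}), $|J|\le\frac{17}{16}R^*$. A linear function on $\Gamma(\cM_k)$ is largest at a vertex, and a maximum of affine functions is convex. We apply Lemma~\ref{le:cx} with $\kappa=k^2$ for $j\notin J$, Jensen's inequality for $j\in J$, and then Lemma~\ref{le:union}:
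\begin{align*}
\E\Bigl\{\sum_{j\notin J}\hat\gamma_jV_j-\tau\sum_j\hat\gamma_j\Bigr\}
&\le\E\max_{S\in\cM_k}\Bigl\{\sum_{j\in S\setminus J}V_j-\tau|S|\Bigr\}\\
&\le k^2\Delta_{\cM_k}(\tau/k^2)\le k^3\Delta_{\cM_\cap}(\tau/k^3).
\end{align*}
For $j\in J$, the identity $\hat\mu_j-\mu_j=\hat\gamma_j\varepsilon_j-(1-\hat\gamma_j)\mu_j$ gives $k(1-\hat\gamma_j)\le|\hat\mu_j-\mu_j|+|\varepsilon_j|$. By Lemma~\ref{le:stein} and $2|z|\le z^2+1$,
\[
\E\sum_{j\in J}\hat\gamma_jV_j\le(\hat R+3|J|)/k .
\]
Substituting into (\ref{eq:basic}), we find
\[
(1-2/k)\hat R\le\{(1+1/k)^2+7/k+2k\tau\}R^*+2k^3\Delta_{\cM_\cap}(\tau/k^3).
\]
Division by $1-2/k\ge1/2$ completes the proof.

\section{Proof of Corollary~\ref{co:var}}

Choose $k\to\infty$ and $\tau\to0$ so slowly that $k\tau\to0$, $\tau\ge2k^3\bar\varphi$ and $\tau^2(n-p)/\log(2p)\to\infty$. The statistic $\hat\sigma^2$ is independent of the $p$ coordinates. Given $\hat\sigma^2$, the estimator is (\ref{eq:est}) with penalty factor $\tau'=(1+\tau)\hat\sigma^2-1$.

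If $|\hat\sigma^2-1|\le\tau/4$, then $\tau/2\le\tau'\le3\tau/2$. Theorem~\ref{th:stein} bounds the conditional risk by $[1+o(1)]R^*+2\tau r$. Otherwise, (\ref{eq:basic}) and Lemma~\ref{le:stein} bound it by $(1+1/k)^2R^*+4p(1+|\tau'|)$. The second event has probability at most $2e^{-c\tau^2(n-p)}$. By the Cauchy--Schwarz inequality, the term $4p(1+|\tau'|)$ contributes $o(1)$.

\section{Proof of Theorem~\ref{th:count}}

For $k\ge3$ and a $k$-tuple $\omega$ of candidates, let $n_j$ count those that contain $j$. Define the trimmed mean
\[
\psi_j^\omega=\frac{\min\{(n_j-1)_+,\,k-2\}}{k-2}\in[0,1].
\]
Then $(k-2)^2(\psi_j^\omega)^2\le n_j(n_j-1)$ and $(k-2)^2(1-\psi_j^\omega)^2\le(k-n_j)(k-n_j-1)$. Draw the candidates independently according to the optimal weights. Each $n_j$ is then binomial with parameters $k$ and $\gamma_j$, and the two bounds have means $k(k-1)\gamma_j^2$ and $k(k-1)(1-\gamma_j)^2$. Hence some $k$-tuple satisfies
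\begin{equation}\label{eq:trim}
R(\bpsi^\omega,\bmu)\le\frac{k(k-1)}{(k-2)^2}R^*\le\Bigl(1+\frac5{k-2}\Bigr)R^* .
\end{equation}
Give each $k$-tuple the prior mass $\pi_\omega=2^{-(k-2)}M^{-k}$. Let $\hat\bmu$ be the average of the $\bpsi^\omega\by$, over all $k\ge3$ and all tuples, with weights proportional to
\[
\pi_\omega\exp\Bigl\{-\frac18\Bigl(\|\by-\bpsi^\omega\by\|^2+2\sum_j\psi_j^\omega\Bigr)\Bigr\}.
\]
For commuting symmetric nonnegative smoothers bounded by the identity, \citet[Theorem~1]{Dalalyan2012} show that this estimator satisfies
\[
R(\hat\bmu,\bmu)\le\inf_\omega\{R(\bpsi^\omega,\bmu)+8\log(1/\pi_\omega)\}.
\]
With $L=\log(2M)$ and (\ref{eq:trim}), the excess risk is at most $5R^*/(k-2)+8kL$ for every $k\ge3$. The choice $k=3+\lfloor\sqrt{5R^*/(8L)}\rfloor$ gives $2\sqrt{40R^*L}+24L$.

\section{Proof of Theorem~\ref{th:corr}}

\emph{The design.}
Let $a=\delta/3$, and let $m$ be the smallest power of $4$ with $a\sqrt m\ge4$. Let $\mathbf H$ be the $m\times m$ Kronecker power of the $4\times4$ matrix $\frac12\one\one^\top-\bI$. It is symmetric and orthogonal, with entries $\pm m^{-1/2}$ and row sums one. Each row and each column thus has $m_+=(m+\sqrt m)/2$ positive entries. Put $\theta=am_+/\sqrt m\ge2$ and $k=\lceil\log_2(p^{3/2}/a)\rceil$.

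Split $[p]$ into layers $L_0,\ldots,L_k$ of size $m$ and a remainder $G$ of size $q$. For large $p$ we have $q\ge p/2$. Fix $j_0\in L_k$. Let $\mathbf W$ be the symmetric matrix whose blocks between consecutive layers equal $\mathbf H$, with $W_{j_0l}=q^{-1/2}$ for $l\in G$ and zeros elsewhere. Then $\|\mathbf W\|_{\mathrm{op}}\le3$. Choose $\bX$ with $(\bX^\top\bX)^{-1}=\boldsymbol\Omega\triangleq\bI+a\mathbf W$. Multiplying $\bX$ by $\sqrt n$ gives the stated normalization and changes no projection.

Let $\Theta$ consist of the vectors $\bX\bbeta$ with $\beta_j=B^{k+1-i}$ for $j\in L_i$ and $\beta_l\in\{0,1\}$ for $l\in G$. The number $B$ is chosen below. The eigenvalues of $\bX^\top\bX$ lie in $[1/2,2]$. Assouad's lemma \citep[see][Chapter~2]{Tsybakov2009} therefore shows that the minimax risk over $\Theta$ is at least $cq$, whatever $B$ is.

\medskip\noindent\emph{The oracle.}
We label a model by the set $T$ of regressors that it omits. By the Schur complement formula, the vector $\mathbf b_T\triangleq\bX^\top(\bI-\bP_{T^c})\bX\bbeta$ vanishes outside $T$ and equals $(\boldsymbol\Omega_{TT})^{-1}\bbeta_T$ on $T$. An average with weights $w_T$ has squared bias $\mathbf b^\top\boldsymbol\Omega\mathbf b\le2\|\mathbf b\|^2$, where $\mathbf b=\sum_Tw_T\mathbf b_T$.

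Consider $T=\{j\}\cup U$, where $j\in L_i$, and $U\subseteq L_{i+1}$ if $i<k$ or $U\subseteq G$ if $i=k$. Let $\mathbf z$ be row $j$ of $\mathbf W$ restricted to $U$. As $\mathbf W$ vanishes within $U$,
\[
(\boldsymbol\Omega_{TT})^{-1}\be_j=\frac{\be_j-a\mathbf z}{1-a^2\|\mathbf z\|^2}.
\]
Give this model the weight $c_T(1-a^2\|\mathbf z\|^2)/\beta_j$, with $c_T\ge0$ not depending on $B$. As $B\to\infty$, the weight tends to zero and $\bbeta_T/\beta_j\to\be_j$. The contribution to $\mathbf b$ therefore tends to $c_T(\be_j-a\mathbf z)$. We use four groups of models.
\begin{enumerate}
\item For $j\in L_i$ with $i<k$, let $U=\{l\in L_{i+1}:W_{jl}>0\}$ and $c_T=\theta^i$. Layer $i$ contributes $\theta^i(\one_{L_i}-\theta\one_{L_{i+1}})$. These contributions sum to $\one_{L_0}-\theta^k\one_{L_k}$.
\item For $l\in G$, let $T=\{j_0,l\}$ and $c_T=\beta_l\sqrt q/a$. These contribute $A\be_{j_0}-\bbeta_G$, where $A=\sum_{l\in G}\beta_l\sqrt q/a\le\theta^k$.
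\item For $j\in L_k$, let $T=\{j\}$, with $c_T=\theta^k-A$ for $j=j_0$ and $c_T=\theta^k$ otherwise. These contribute $\theta^k\one_{L_k}-A\be_{j_0}$.
\item The remaining weight, which tends to one, goes to $T=G$. Since $\boldsymbol\Omega_{GG}=\bI$, this contributes $\bbeta_G$.
\end{enumerate}
With the null model there are $p+2$ candidates, and they are the same for all $\bmu\in\Theta$. In total $\mathbf b\to\one_{L_0}$, while the variance tends to $|G^c|=(k+1)m$. Since $\Theta$ is finite, for large $B$ we obtain
\[
\max_{\bmu\in\Theta}R^*(\bmu)\le(k+4)m\le C\delta^{-2}\log p .
\]
Enlarging the candidate set can only lower $R^*$, which proves the last statement of the theorem.

\end{document}
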